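\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathrm K}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\conv}{conv}

\title{A Bieberbach theorem for symmetrized noncommutative tori}
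\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative torus, crossed product, crystallographic group, Morita equivalence}
\subjclass[2020]{46L87, 46L55, 46L35, 58B34}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a crystallographic group and $\omega$ a 2-cocycle such that $C^*(\Gamma,\omega)$ is simple. The main examples are the crossed products $A_\theta\rtimes F$ of simple noncommutative tori by finite subgroups of $\GL(n,\Z)$. We prove that the smooth $*$-subalgebra of $C^*(\Gamma,\omega)$ determines $\Gamma$ and the cohomology class of $\omega$, and that every Morita equivalence between two such smooth $*$-algebras is induced from the underlying tori. As an application, for the flip and for all other cyclic groups without fixed vectors, we show that Morita equivalence is exactly equivariant $\SO(n,n|\Z)$-duality.
\end{abstract}

\maketitle

\section*{Introduction}

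Write $\cT_n$ for the set of real skew-symmetric $n\times n$ matrices. For $\theta\in\cT_n$, the noncommutative torus $A_\theta$ is generated by unitaries $u_m$, $m\in\Z^n$, with
\[
u_mu_{m'}=e^{\pi i\langle m,\theta m'\rangle}u_{m+m'}.
\]
The series $\sum a_mu_m$ with rapidly decreasing coefficients form the smooth torus $A_\theta^\infty$. A finite group $F\subset\GL(n,\Z)$ \emph{preserves} $\theta$ if $f^t\theta f=\theta$ for all $f\in F$. It then acts by $u_m\mapsto u_{fm}$, and the crossed product is called a noncommutative orbifold. The first case to be studied was the flip, $F=\Z_2=\{\pm1\}$, in dimension two \cite{BEEK91}. In M(atrix) theory, Morita equivalences between the smooth algebras $A^\infty_\theta\rtimes F$ are dualities between orbifold compactifications \cite{KS00}.

The basic question is how much of the torus and of the group can be recovered from the crossed product. For the C$^*$-algebras of the cyclic actions in dimension two, it is answered in \cite{ELPW10,BCHL18,CK26}. In higher dimensions Chakraborty \cite{Cha22} found a basis of $\K_0(A_\theta\rtimes\Z_2)$. He deduced that isomorphic simple tori have isomorphic flip crossed products, and proved the converse for totally irrational $\theta$. Recently Chakraborty and Kundu \cite{CK26} showed that Morita equivalence of flip crossed products implies Morita equivalence of the tori. They also lifted the equivalences $A_\theta\sim A_{g\theta}$, $g\in\SO(n,n|\Z)$, of Rieffel--Schwarz \cite{RS99} and Li \cite{Li04} to cyclic groups without fixed vectors. In higher dimensions, however, the C$^*$-algebra forgets much of $\theta$; see Corollary~\ref{cor:AF}.

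For tori it is known that the smooth algebra remembers more. Under a Diophantine condition, $A^\infty_\theta$ was classified up to isomorphism by Cuntz, Elliott, Goodman and Jorgensen \cite{CEGJ85} (see also \cite{BCEN87}), and up to Morita equivalence by Elliott and Li \cite{EL07}. Both proofs start from the canonical derivations of $A_\theta^\infty$. These do not in general extend to the crossed product, and we know of no earlier way to locate the torus inside a smooth orbifold.

In this paper we answer the question for all simple smooth orbifolds. The natural setting is the smooth twisted group algebra $\cS(\Gamma,\omega)$ of a crystallographic group $\Gamma$, which includes $A^\infty_\theta\rtimes F$ as the case $\Gamma=\Z^n\rtimes F$. The algebra is simple exactly when $\omega$ is non-degenerate (Definition~\ref{def:nondeg}).

\begin{theorem}[Theorem~\ref{thm:iso}]\label{intro:1}
Let $\omega,\omega'$ be non-degenerate 2-cocycles on crystallographic groups $\Gamma,\Gamma'$. Then $\cS(\Gamma,\omega)$ and $\cS(\Gamma',\omega')$ are $*$-isomorphic if and only if there is a group isomorphism $\mu:\Gamma'\to\Gamma$ with $\mu^*[\omega]=[\omega']$ in $H^2(\Gamma',\T)$.
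\end{theorem}

The main step is an analogue of Bieberbach's theorem that an isomorphism of crystallographic groups preserves the translation lattice. The algebra $\cS(\Gamma,\omega)$ is graded by the point group $F$, and its neutral component is a smooth noncommutative torus. We show that this grading is intrinsic.

\begin{theorem}[Theorem~\ref{thm:graded}, Corollary~\ref{cor:inner}]\label{intro:2}
Let $\omega,\omega'$ be non-degenerate. Every Morita equivalence between $\cS(\Gamma',\omega')$ and $\cS(\Gamma,\omega)$ is graded with respect to an isomorphism of the point groups, and is induced from a Morita equivalence of the underlying smooth tori. Every $*$-isomorphism preserves the gradings after composition with an inner automorphism.
\end{theorem}

This also gives the converse of the duality theorems of \cite{KS00,CK26}. For $R\in\GL(n,\R)$ put $\rho(R)=\operatorname{diag}(R,(R^t)^{-1})$, and put $F^t=\{f^t:f\in F\}$.

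\begin{theorem}[Theorem~\ref{thm:morita}]\label{intro:3}
Let $n\ge3$, and let $F,F'$ preserve non-degenerate $\theta,\theta'\in\cT_n$. If $A^\infty_\theta\rtimes F$ and $A^\infty_{\theta'}\rtimes F'$ are Morita equivalent, then some $g\in\SO(n,n|\Z)$ satisfies
\[
\theta'=g\theta,\qquad \rho(F'^t)=g\rho(F^t)g^{-1}.
\]
The converse holds if $F$ is cyclic and fixes no non-zero vector. In particular, two simple smooth flip crossed products are Morita equivalent if and only if their matrices lie in one $\SO(n,n|\Z)$-orbit.
\end{theorem}

No Diophantine condition is needed in these theorems. All isomorphisms and Morita equivalences are understood to respect the involution, and we do not treat non-simple algebras.

Here is the idea behind Theorem~\ref{intro:2}. Take a long translation $l\in\Gamma'$ and expand its unitary in a Fourier series over $\Gamma$. An ergodic theorem shows that most of the Fourier mass lies near one orbit $FRl$, where $R$ is linear. Unique ergodicity gives much more outside the convex hull of this orbit: there the coefficients decay rapidly. The same estimate for the inverse equivalence gives rapid decay inside the sphere through the orbit. The hull meets the sphere only in the orbit, so the series splits into $|F|$ separated packets. These produce smooth projections, which define the grading.

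The map $R$ is modelled on the degree of a quasi-periodic cocycle \cite{Fra00}. The decay estimate combines the semi-uniform ergodic argument (cf.\ \cite{Fur97}) with the exponential weights of Combes and Thomas \cite{CT73}. Once the torus has been located, we use connections as in \cite{CEGJ85,EL07} and the Clifford algebra argument of Schwarz \cite{Sch98}. Small divisors are handled in an algebra of sequences of Colombeau type \cite{Col84}.

Section~\ref{sec:def} introduces the algebras and their bimodules. The map $R$ is constructed in Section~\ref{sec:velocity}, and Theorem~\ref{intro:2} is proved in Section~\ref{sec:proj}. Sections~\ref{sec:iso} and~\ref{sec:morita} contain the proofs of Theorems~\ref{intro:1} and~\ref{intro:3}. Two arithmetic lemmas are deferred to the appendices.

\textbf{Notation}: $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\Z^n$. We write $\|\cdot\|$ for the C$^*$-norm and $\|\cdot\|_2$ for the $L^2$-norm of a trace. Traces are extended to matrices without normalisation, and scalar matrices carry the Hilbert--Schmidt norm $|\cdot|$.

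\section{The algebras $\cS(\Gamma,\omega)$}\label{sec:def}

A \emph{crystallographic group} is an extension $1\to L\to\Gamma\to F\to1$ in which $L\cong\Z^n$, $n\geq 1$, and $F$ is a finite group acting faithfully on $L$. Put $V=L\otimes\R$ and fix an $F$-invariant Euclidean norm on $V$. For a normalised 2-cocycle $\omega:\Gamma\times\Gamma\to\T$, the algebra $C^*(\Gamma,\omega)$ is generated by unitaries with $u_{\gamma_1}u_{\gamma_2}=\omega(\gamma_1,\gamma_2)u_{\gamma_1\gamma_2}$. Its canonical trace $\tau$ is faithful.

Let $A$ be the $*$-algebra of series $a=\sum_{m\in L}\hat a(m)u_m$ with rapidly decreasing coefficients. It is a smooth noncommutative torus. For $f\in F$ let $w_f$ be the unitary of a chosen lift of $f$, with $w_1=1$, and put
\[
B=\cS(\Gamma,\omega):=\bigoplus_{f\in F}B_f,\qquad B_f=Aw_f .
\]
The automorphism $\beta_f=\Ad w_f$ of $A$ satisfies $\beta_f(u_m)\in\T u_{fm}$. For $s\in V^*$ define an automorphism and a derivation of $A$ by
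\[
\alpha_s(u_m)=e^{i\langle s,m\rangle}u_m,\qquad \delta_s(u_m)=\langle s,m\rangle u_m .
\]
Then $\delta_s(a^*)=-\delta_s(a)^*$ and $\delta_s\beta_f=\beta_f\delta_{s\circ f}$. All these maps, and the Fourier coefficients $\hat a(m)$, are applied to matrices entrywise.

The Fr\'echet topology of $A$ is given by the C$^*$-norms of the iterated derivatives, or equivalently by their $L^2$-norms (the Sobolev norms). The algebras $\M_k(A)$ are closed under holomorphic functional calculus. So are the algebras $\M_k(B)$, because left multiplication embeds $C^*(\Gamma,\omega)$ in $\M_{|F|}(C^*(L,\omega))$, and $B$ is the preimage of $\M_{|F|}(A)$. Hence $*$-homomorphisms between corners of these algebras are contractive for the C$^*$-norms. By the closed graph theorem they are also continuous for the Fr\'echet topologies.

\begin{definition}\label{def:nondeg}
The cocycle $\omega$ is \emph{non-degenerate} if no $u_m$ with $0\ne m\in L$ is central in $A$.
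\end{definition}

\begin{example}
If $F$ preserves $\theta$, then $A^\infty_\theta\rtimes F=\cS(\Z^n\rtimes F,\omega)$, where $\omega((m,f),(m',f'))=e^{\pi i\langle m,\theta fm'\rangle}$. This cocycle is non-degenerate exactly when $\theta$ is, that is, when $\theta m\notin\Z^n$ for $0\ne m\in\Z^n$. Every finite group occurs: take a faithful lattice $L_0$ and an irrational multiple of the standard symplectic form on $L_0\oplus L_0^*$.
\end{example}

If $\omega$ is degenerate, the $F$-invariant part of the centre of $A$ is infinite dimensional, so $B$ is not simple. From now on all cocycles are non-degenerate. The following standard fact is our form of unique ergodicity.

\begin{lemma}\label{lem:ue}
The trace $\tau$ is the only state of $C^*(\Gamma,\omega)$ invariant under all $\Ad u_m$, $m\in L$. The algebras $A$ and $B$ are simple, and the commutant of $A$ in $B$ is $\C$.
\end{lemma}

\begin{proof}
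Let $\varphi$ be an invariant state. Non-degeneracy gives $\varphi(u_m)=0$ for $m\neq0$. So the $u_m$ are orthonormal for $\varphi$, and Bessel's inequality gives $\sum_m|\varphi(u_mu_\gamma)|^2\le1$. If $\gamma$ maps to $f\ne1$, then invariance gives $|\varphi(u_mu_\gamma)|=|\varphi(u_\gamma)|$ for all $m$ in the infinite set $(1-f)L$. Hence $\varphi(u_\gamma)=0$.

A proper closed ideal is annihilated by a state, and after averaging by an invariant state. It is therefore zero. A non-zero ideal of $B$ is then dense, so it contains an invertible element. The same applies to $A$. Finally, if $b\ge0$ commutes with $A$, then $\tau(b\,\cdot)$ is invariant, so $b$ is a scalar.
\end{proof}

\subsection{Bimodules and frames}\label{sec:frames}
Let $B'=\cS(\Gamma',\omega')$ be a second such algebra; its data are marked with primes. We call $B'$ \emph{Morita equivalent} to $B$ if it is $*$-isomorphic to $p\M_r(B)p$ for a non-zero projection $p$. We then identify the two and call $E=pB^r$ an \emph{equivalence bimodule}. Thus $B'=\End_B(E)$, and for $\xi,\eta\in E$ we have $\xi^*\eta\in B$ and $\eta\xi^*\in B'$. By Lemma~\ref{lem:ue} there is $C>0$ with
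\begin{equation}\label{eq:traces}
\tau(\xi^*\eta)=C\tau'(\eta\xi^*).
\end{equation}
Simplicity and functional calculus provide $\eta_i\in E$ with $\sum\eta_i^*\eta_i=1$. The map $b\mapsto(\eta_ib\eta_j^*)$ then shows that $E^*$ is an equivalence bimodule in the opposite direction.

Let $\langle\xi,\eta\rangle$ be the component of $\xi^*\eta$ in $A$. A \emph{frame} is a family $\xi_1,\dots,\xi_k\in E$ with $\sum\xi_i\langle\xi_i,\eta\rangle=\eta$ for all $\eta$. The columns of $p$, multiplied by the $w_f$, form a frame. A frame gives an identification
\[
\End_A(E)=D:=q\M_k(A)q,\qquad T\mapsto(\langle\xi_i,T\xi_j\rangle),\qquad q=(\langle\xi_i,\xi_j\rangle).
\]
Changing the frame conjugates this identification by a partial isometry over $A$. Any finite family $(\eta_i)$, multiplied by a small positive constant, is part of a frame: adjoin the vectors $(1-S)^{1/2}\xi_j$, where $S=\sum\eta_i\langle\eta_i,\cdot\rangle$.

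The group $F$ acts on $D$ by $\sigma_f(T)\xi=T(\xi w_f)w_f^*$, and the fixed algebra is $D^F=B'$. Since $(\xi_iw_f)_i$ is again a frame,
\begin{equation}\label{eq:sigma}
\sigma_f(T)=Y_f\beta_f(T)Y_f^*
\end{equation}
for some $Y_f\in\M_k(A)$ with $Y_fY_f^*=q$ and $Y_f^*Y_f=\beta_f(q)$. In particular $\sigma_f$ preserves $\tau$.

\subsection{Moderate and negligible sequences}
A \emph{scale} is a sequence $N_j\to\infty$. A sequence $(x_j)$ in a Fr\'echet space $X$ is \emph{moderate} if each continuous seminorm of $x_j$ is $O(N_j^C)$, with $C$ depending on the seminorm. It is \emph{negligible} if each seminorm is $O(N_j^{-C})$ for all $C$. Let $\cG(X)\supset X$ be the space of moderate sequences modulo negligible ones. Continuous multilinear maps extend to these spaces. Interpolation between Sobolev norms gives the following criterion, which we use without comment: \emph{a moderate sequence in $\M_k(A)$ is negligible as soon as its $L^2$-norms are negligible.}

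\section{The asymptotic velocity of a bimodule}\label{sec:velocity}

Fix an equivalence bimodule $E$ and a frame $(\xi_i)$. For $l\in L'$ let $v_l\in D$ be the matrix of $u'_l$, and put
\[
c_s(l)=q\,\delta_s(v_l)v_l^*\in D,\qquad s\in V^*.
\]
Since $q\delta_s(q)q=0$, this element is self-adjoint. We have
\begin{equation}\label{eq:cocycle}
c_s(l+h)=c_s(l)+v_lc_s(h)v_l^*,\qquad
\delta_s(v_l)=c_s(l)v_l+\delta_s(q)v_l+v_l\delta_s(q).
\end{equation}
Let $b_s(l)$ be the largest point of the spectrum of $c_s(l)$ in $D$.

\begin{proposition}\label{prop:velocity}
There are an $F$-orbit $\Sigma\subset\Hom(V',V)$ and numbers $t_R>0$, $R\in\Sigma$, with the following properties.
\begin{enumerate}
\item If $l_N\in L'$ and $l_N/N\to x'\in V'$, then for every bounded continuous function $\chi$ on $V$,
\[
\sum_{m\in L}\chi(m/N)\,|\hat v_{l_N}(m)|^2\longrightarrow\sum_{R\in\Sigma}t_R\,\chi(Rx').
\]
\item For $l\in L'$ and $s\in V^*$ we have $\limsup_N b_s(Nl)/N\le\max_{R\in\Sigma}\langle s,Rl\rangle$.
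\item If $F$ is trivial, the only element $R$ of $\Sigma$ is given by $\langle s,Rl\rangle=\tau(c_s(l))/\tau(q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the von Neumann algebra generated by $\M_k(A)$ in the representation given by $\tau$. Let $Q$ be the commutant of the $v_l$ in $q\mathcal Mq$. The action $\sigma$ extends to $q\mathcal Mq$ by \eqref{eq:sigma}, and it preserves $Q$. If $y\in Q^F$ is positive, then the functional $\tau(y\,\cdot)$ is $F$-invariant, and its restriction to $D^F=B'$ is a multiple of $\tau$ by Lemma~\ref{lem:ue}. Hence $Q^F=\C q$.

\textbf{Step 1.} For a finite set $K\subset L'$ put $c^K_s(l)=|K|^{-1}\sum_{h\in K}v_hc_s(l)v_h^*$. This satisfies the same cocycle identity as $c_s$. Exchanging $l$ and $h$ in \eqref{eq:cocycle} gives
\begin{equation}\label{eq:cobound}
c^K_s(l)-c_s(l)=v_ly_Kv_l^*-y_K,\qquad y_K=|K|^{-1}\sum_{h\in K}c_s(h),
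\end{equation}
which is bounded in $l$. Let $K$ run through growing cubes. By the mean ergodic theorem, $c_s^K(l)$ converges in $L^2$ to a self-adjoint element $\Xi_s(l)\in Q$. It is additive in $l$, and we extend it linearly to $V'$. For large $K$ the cocycle $c_s^K-\Xi_s$ is small in $L^2$ on a basis of $L'$. Together with \eqref{eq:cobound} this gives
\begin{equation}\label{eq:mean}
\|c_s(l)-\Xi_s(l)\|_2=o(|l|).
\end{equation}

\textbf{Step 2.} Let $l_N/N\to x'$, and put $X=\Xi_s(x')$ and $y_N(t)=e^{-itX}\alpha_{ts/N}(v_{l_N})$. Then
\[
\|y_N'(t)\|_2\le\|N^{-1}\delta_s(v_{l_N})-Xv_{l_N}\|_2+\|\alpha_{ts/N}(X)-X\|_2 .
\]
By \eqref{eq:cocycle} and \eqref{eq:mean}, this tends to $0$ uniformly for $t\in[0,1]$. Therefore
\begin{equation}\label{eq:flow}
\|\alpha_{s/N}(v_{l_N})-e^{i\Xi_s(x')}v_{l_N}\|_2\longrightarrow0 .
\end{equation}
If $y\in Q$, then $\alpha_{s/N}(y)$ commutes with $\alpha_{s/N}(v_{l_N})$ and tends to $y$ in $L^2$. So $y$ commutes with $e^{i\Xi_s(x')}$ for all $s$. Thus all $\Xi_s(x')$ lie in the centre of $Q$. Let $\Sigma\subset\Hom(V',V)$ be their joint spectrum, with $\Xi_s(x')$ corresponding to the function $R\mapsto\langle s,Rx'\rangle$.

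Differentiating $v_l=Y_f\beta_f(v_l)Y_f^*$ shows that $c_s(l)-\sigma_f(c_{s\circ f}(l))$ is bounded in $l$. Hence $\Xi_s=\sigma_f\circ\Xi_{s\circ f}$. It follows that $\Sigma$ is $F$-invariant, and that every $F$-invariant continuous function on $\Sigma$ defines an element of $Q^F=\C q$. So $\Sigma$ is a single orbit.

Let $t_R$ be the trace of the spectral projection at $R$. By \eqref{eq:flow},
\[
\sum_me^{i\langle s,m\rangle/N}|\hat v_{l_N}(m)|^2=\tau\big(\alpha_{s/N}(v_{l_N})v_{l_N}^*\big)\longrightarrow\sum_Rt_Re^{i\langle s,Rx'\rangle}.
\]
L\'evy's continuity theorem gives (1). Part (3) follows from $\tau(\Xi_s(l))=\tau(c_s(l))$.

\textbf{Step 3.} Fix $s$ and $l$, and put $H=\max_R\langle s,Rl\rangle$. Let $\lambda$ be the upper limit, over growing cubes $K$, of the top of the spectrum of $c^K_s(l)$. Choose states of the C$^*$-completion of $D$ which attain these spectral values, average them over $K$, and pass to a limit point. We obtain a state $\varphi$ which is invariant under all $\Ad v_h$ and satisfies $\varphi(c_s(l))=\lambda$.

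By Lemma~\ref{lem:ue}, $\varphi=\tau/\tau(q)$ on $D^F$. Hence for $0\le y\in D$,
\[
\varphi(y)\le\varphi\Big(\sum_f\sigma_f(y)\Big)=|F|\,\tau(y)/\tau(q).
\]
So $\varphi$ extends to an $L^2$-continuous state of $q\mathcal Mq$, and
\[
\lambda=\lim_K\varphi(c^K_s(l))=\varphi(\Xi_s(l))\le H.
\]
Given $\varepsilon>0$, we can thus choose $K$ with $c_s^K(l)\le(H+\varepsilon)q$. The cocycle identity gives $c^K_s(Nl)\le N(H+\varepsilon)q$, and (2) follows from \eqref{eq:cobound}.
\end{proof}

We now compare $E$ with $E^*$. Choose a frame of $E^*$ over $A'$ which contains a positive multiple of each $\xi_i^*$. Let $v'_m$ be the matrix of $u_m$ in this frame, and let $\Sigma'\subset\Hom(V,V')$ be the $F'$-orbit given by Proposition~\ref{prop:velocity}. The entries of $\hat v_l(m)$ are the numbers $\tau(\xi_i^*u'_l\xi_ju_m^*)$. By \eqref{eq:traces}, their complex conjugates are $C\tau'(\xi_iu_m\xi_j^*u_l'^*)$, and these are fixed multiples of entries of $\hat v'_m(l)$. So there is a constant $C'$ with
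\begin{equation}\label{eq:adjoint}
|\hat v_l(m)|\le C'\,|\hat v'_m(l)|,\qquad l\in L',\ m\in L .
\end{equation}

\begin{proposition}\label{prop:inverse}
We have $n=n'$ and $|F|=|F'|$. Every $R\in\Sigma$ is invertible, and $\Sigma'=\{R^{-1}:R\in\Sigma\}$.
\end{proposition}

\begin{proof}
Let $\chi\ge0$ be continuous and compactly supported on $V'\times V$. By Proposition~\ref{prop:velocity}(1) and dominated convergence,
\begin{align*}
N^{-n'}\sum_{l,m}\chi(l/N,m/N)\,|\hat v_l(m)|^2&\longrightarrow\sum_{R\in\Sigma}t_R\int_{V'}\chi(x',Rx')\,dx',\\
N^{-n}\sum_{l,m}\chi(l/N,m/N)\,|\hat v'_m(l)|^2&\longrightarrow\sum_{R'\in\Sigma'}t'_{R'}\int_{V}\chi(R'x,x)\,dx .
\end{align*}
With \eqref{eq:adjoint} this gives $n'\le n$, so $n=n'$ by symmetry. The first limit measure is then dominated by a multiple of the second. So the graph of each $R\in\Sigma$ lies in the union of the finitely many subspaces $\{(R'x,x):x\in V\}$, and hence in one of them. This means that $R^{-1}\in\Sigma'$.

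As $F$ acts faithfully and $R$ is invertible, $|F|=|\Sigma|\le|\Sigma'|\le|F'|$. By symmetry $|F'|\le|F|$, so equality holds throughout.
\end{proof}

\section{The construction of smooth projections and gradings}\label{sec:proj}

The spectral projections of $\Xi$ are, so far, only elements of a von Neumann algebra. To obtain projections in $D$ we need the following strengthening of Proposition~\ref{prop:velocity}(1).

\begin{proposition}\label{prop:decay}
Let $N_j\to\infty$, and let $(l_j,m_j)\in L'\times L$ satisfy $(l_j,m_j)/N_j\to(x',x)$. If $x\notin\Sigma x'$, then $\hat v_{l_j}(m_j)$ is negligible.
\end{proposition}

\begin{proof}
Assume first that $x\notin\conv(\Sigma x')$. Choose $s\in V^*$ and $\varepsilon>0$ with
\[
\langle s,x\rangle>H+2\varepsilon,\qquad H:=\max_{R\in\Sigma}\langle s,Rx'\rangle .
\]
Let $\eta>0$. Approximate $x'$ by a rational vector and apply Proposition~\ref{prop:velocity}(2). This gives $h\in L'$ and a positive integer $M$ with $|h/M-x'|\le\eta$ and $b_s(h)\le M(H+\eta)$.

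Write $N=N_j$. For large $j$, the vector $l_j-\lfloor N/M\rfloor h$ has length at most $2\eta N$. So it is a sum of at most $C\eta N$ vectors from a fixed basis of $L'$ and their negatives, where $C$ is independent of $\eta$. Fix $\eta$ small enough. Then, for large $j$, we have written
\[
v_{l_j}\in\T\,v_{h_1}\cdots v_{h_r},\qquad r=O(N),\qquad\sum_ib_s(h_i)\le N(H+\varepsilon),
\]
where the $h_i$ belong to a finite set independent of $j$.

Put $t=N^{-1/2}$. The map $W:u_m\mapsto e^{t\langle s,m\rangle}u_m$ is an automorphism of the algebra of finite Fourier series. Let $v=v_{h_i}$ be one of the factors, and let $\tilde v$ be the part of its Fourier series with $|m|\le N^{1/2}$. As $v$ is smooth, $\|v-\tilde v\|$ is negligible, and
\[
W(\tilde v)=v+t\delta_s(v)+O(t^2)
\]
in norm. Therefore $W(\tilde v)W(\tilde v)^*=q+tZ+O(t^2)$, where $Z$ is self-adjoint and $qZq=2c_s(h_i)$. The blocks of $Z$ other than $qZq$ change the norm of $q+tZ$ only by $O(t^2)$. Hence
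\[
\|W(\tilde v)\|\le\exp\big(tb_s(h_i)+O(t^2)\big).
\]
Let $P=\tilde v_{h_1}\cdots\tilde v_{h_r}$. Since $rt^2$ is bounded, $\|W(P)\|=O(e^{tN(H+\varepsilon)})$. The $m_j$-th Fourier coefficient of $W(P)$ is $e^{t\langle s,m_j\rangle}\hat P(m_j)$, so $|\hat P(m_j)|=O(e^{-\varepsilon\sqrt N})$. Finally $\|v_{h_1}\cdots v_{h_r}-P\|$ is negligible, because there are $O(N)$ factors and each $v_{h_i}$ is a contraction. This settles the first case.

If $x'\notin\conv(\Sigma'x)$, we apply the same argument to $E^*$ and use \eqref{eq:adjoint}.

One of these two cases must occur. Indeed, write $\Sigma=FR$, so that $\Sigma'=R^{-1}F$ by Proposition~\ref{prop:inverse}. If neither case occurs, then
\[
x\in\conv(FRx')\qquad\text{and}\qquad Rx'\in\conv(Fx).
\]
The second relation gives $|x|\ge|Rx'|$. Since the Euclidean norm is strictly convex, the first then forces $x\in FRx'$, contrary to the hypothesis.
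\end{proof}

\begin{proposition}\label{prop:proj}
There are mutually orthogonal projections $p_f\in D$, $f\in F$, which add up to $q$, commute with $A'$, and satisfy $\sigma_f(p_1)=p_f$.
\end{proposition}

\begin{proof}
We work in $\cG(\M_k(A))$ with the scale $1,2,3,\dots$. For $x\in V$, let $\cG_x$ consist of the classes which have, for every $r>0$, a representative $(y_N)$ with $\hat y_N$ supported in the ball $|m-Nx|\le rN$. The sum of the subspaces $\cG_x$ is direct, and
\[
\M_k(A)\subset\cG_0,\qquad\cG_x\cG_{x_1}\subset\cG_{x+x_1},\qquad\cG_x^*=\cG_{-x},\qquad\beta_f(\cG_x)=\cG_{fx}.
\]
Each $\cG_x$ is invariant under the shift $(y_N)\mapsto(y_{N+1})$ and under multiplication by bounded scalar sequences.

Fix $R\in\Sigma$. As $R$ is invertible, there is $l\in L'$ such that $x=Rl$ has trivial stabiliser in $F$. Put $v=v_l$. The sequence $(v^N)$ is moderate by the Leibniz rule. For all $r,C>0$, the quantity
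\[
(N+|m|)^C\,|\widehat{v^N}(m)|
\]
is bounded on the set where $m/N$ has distance at least $r$ from $Fx$. Otherwise a subsequence would contradict Proposition~\ref{prop:decay}, applied with the scale $N+|m|$. Consequently there is a unique decomposition
\[
(v^N)=\sum_{f\in F}y_f,\qquad y_f=(y_{f,N})\in\cG_{fx}.
\]
By uniqueness $y_f=qy_fq$, so we may take $y_{f,N}\in D$.

Apply uniqueness to the identity $v^{N+1}=v^Nv$. It shows that $y_{f,N+1}-y_{f,N}v$ is negligible. Hence the sequence $y_{f,N}(v^*)^{N}$ has negligible successive differences. It therefore converges in the Fr\'echet space $D$, with negligible error, to an element $p_f$. Thus
\[
y_f=(p_fv^N),\qquad\sum_fp_f=q .
\]

For $f_1\ne f_2$, the constant sequence $p_{f_1}p_{f_2}^*=y_{f_1}y_{f_2}^*$ lies in $\cG_0\cap\cG_{f_1x-f_2x}=0$. It follows that $p_f=p_f\sum_{f_2}p_{f_2}^*=p_fp_f^*$. So the $p_f$ are mutually orthogonal projections.

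For $h\in L'$ there is $\lambda\in\T$ with $v_hv^Nv_h^*=\lambda^Nv^N$, and uniqueness gives $v_hp_fv_h^*=p_f$. Finally, $\sigma_f$ fixes $v$, and by \eqref{eq:sigma} it maps $y_{f_1}$ into $\cG_{ff_1x}$. Uniqueness gives $\sigma_f(p_1)=p_f$.
\end{proof}

\begin{theorem}\label{thm:graded}
Let $E$ be a $B'$--$B$ equivalence bimodule. Then $n=n'$, and there are an isomorphism $\kappa:F'\to F$ and a decomposition $E=\bigoplus_{f\in F}E_f$ with
\[
E_f=E_1B_f,\qquad B'_{f'}E_f=E_{\kappa(f')f}.
\]
Moreover $E_1$ is an $A'$--$A$ equivalence bimodule for the inner products of $E$.
\end{theorem}

\begin{proof}
Put $E_1=p_1E$ and $E_f=E_1w_f$. By the definition of $\sigma$ we have $E_f=p_{f^{-1}}E$. So $E=\bigoplus E_f$ is a graded $B$-module. The summands are orthogonal for $\langle\cdot,\cdot\rangle$, which says that $\xi^*\eta\in A$ for $\xi,\eta\in E_1$. These products span a non-zero ideal, hence all of $A$.

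The algebra $B'=\End_B(E)$ inherits an $F$-grading, in which an element has degree $f$ if it maps $E_1$ into $E_f$. The elements of $A'$ have degree $1$. Let $b$ be a homogeneous component of $w'_{f'}$. Then $ba=\beta'_{f'}(a)b$ for all $a\in A'$, so $b\in\C w'_{f'}$ by Lemma~\ref{lem:ue}. Thus $w'_{f'}$ is homogeneous, of some degree $\kappa(f')$, and $\kappa$ is a homomorphism.

For each $f\in F$, the elements $\xi w_f\eta^*\in B'$ with $\xi,\eta\in E_1$ have degree $f$. They are not all zero, since the products $\xi^*\eta$ span $A$. So $\kappa$ is surjective, and it is bijective by Proposition~\ref{prop:inverse}. The component of degree $1$, which is $\End_A(E_1)$, is therefore exactly $A'$.
\end{proof}

\begin{corollary}\label{cor:inner}
For every $*$-isomorphism $\phi:B'\to B$ there are a unitary $w\in B$ and an isomorphism $\kappa:F'\to F$ such that $w^*\phi(B'_{f'})w=B_{\kappa(f')}$ for all $f'\in F'$.
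\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:graded} to $E=B$. Left multiplication by the $w'_{f'}$ shows that all $E_f$ are isomorphic as right $A$-modules. Hence $|F|[E_1]=|F|[1]$ in the torsion-free group $\K_0(A)$, and $[E_1]=[1]$. Over a non-rational noncommutative torus, projective modules with the same class in $\K_0$ are isomorphic \cite[Theorem 7.1]{Rie88}. By functional calculus this also holds over $A$, with an isomorphism preserving inner products. So $E_1=wA$ with $w^*w=1$. The element $w$ is unitary because $\tau$ is faithful. Now $\phi(B'_{f'})w\subset wB_{\kappa(f')}$, and equality holds because both families have direct sum $B$.
\end{proof}

From now on the notation $q$, $D$, $v_l$, $c_s$ refers to a frame $(\xi_i)$ of $E_1$. Thus we have a $*$-isomorphism $\pi:A'\to D=q\M_k(A)q$ with $v_l=\pi(u_l')$. Let $R:V'\to V$ be the invertible map given by Proposition~\ref{prop:velocity}(3):
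\begin{equation}\label{eq:R}
\langle s,Rl\rangle=\tau(c_s(l))/\tau(q).
\end{equation}

\begin{lemma}\label{lem:equiv}
If $f=\kappa(f')$, then $Rf'=fR$, and $q$ is equivalent to $\beta_f(q)$.
\end{lemma}

\begin{proof}
The vectors $w'_{f'}\xi_iw_f^*$ form another frame of $E_1$. In it the matrix of $\beta'_{f'}(a)$ is $\beta_f(\pi(a))$. So $\pi(\beta'_{f'}(a))=Y\beta_f(\pi(a))Y^*$ for a partial isometry $Y$ from $\beta_f(q)$ to $q$. Differentiating shows that $\tau(c_s(f'l))-\tau(c_{s\circ f}(l))$ is bounded in $l$. It is also additive in $l$, so it vanishes.
\end{proof}

\section{Isomorphism classes of $\cS(\Gamma,\omega)$}\label{sec:iso}

Identify $L$ and $L'$ with $\Z^n$, and write $\delta_1,\dots,\delta_n$ for the coordinate derivations. A \emph{form} over an algebra is an element of its tensor product with $\Lambda\C^n$. A form is \emph{central} if its coefficients are. On forms over $A$ put
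\[
d=\sum_i(\epsilon_i\wedge)\,\delta_i,\qquad G=\sum_i\iota_i\,\delta_i\Delta^{-1}.
\]
Here $\iota_i$ is contraction with the $i$-th coordinate, $\Delta=\sum\delta_i^2$, and $\Delta^{-1}(1)=0$. Then
\begin{equation}\label{eq:hodge}
\Omega=\tau(\Omega)+dG\Omega+Gd\Omega
\end{equation}
for every form $\Omega$. Let $T_a=\Ad u_{\epsilon_a}-1$, for $1\le a\le n$. These operators are Fourier multipliers.

\begin{lemma}\label{lem:centre}
Fix a scale, and let $x\in\cG(A)$. If $T_a^2x=0$ for all $a$, then $x$ is central. In particular, $x$ is central whenever all $T_ax$ are, and $d$ and $G$ preserve central forms.
\end{lemma}

\begin{proof}
The operator $T_a$ is normal on $L^2$, so $\|T_ax_j\|_2^2\le\|x_j\|_2\|T_a^2x_j\|_2$. Hence $T_ax=0$. Each $\Ad u_m$ is isometric for the Sobolev norms. So a Sobolev norm of $(\Ad u_m-1)x_j$ is at most $\sum_a|m_a|$ times the largest such norm of the $T_ax_j$. Summing over the Fourier series of a moderate sequence $(y_j)$, we see that $[x_j,y_j]$ is negligible.
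\end{proof}

On forms over $D$ consider the connection $\nabla x=q(dx)q$, with curvature $\Theta=q(dq)^2$. For a one-form $h$ put
\[
\nabla_h=\nabla+[h,\cdot\,],\qquad\Theta_h=\Theta+\nabla h+h^2,
\]
with the graded commutator. Then $\nabla_h^2=[\Theta_h,\cdot\,]$, $\nabla_h\Theta_h=0$ and $\tau\circ\nabla_h=0$. We identify $A'$ with $D$ through $\pi$.

\begin{proposition}\label{prop:central}
There are a scale and a one-form $h$ with self-adjoint coefficients in $\cG(D)$ such that $\Theta_h$ and the forms $z_a=\nabla_h(v_{\epsilon_a})v_{\epsilon_a}^*$ are central. Moreover,
\[
\nabla_hz_a=0,\qquad\tau(z_a)=\tau(q)R\epsilon_a,\qquad\nabla_h(y)=\sum_az_a\delta'_a(y)\quad(y\in A').
\]
\end{proposition}

\begin{proof}
Put $c_a=\nabla(v_{\epsilon_a})v_{\epsilon_a}^*$. By \eqref{eq:cocycle} we have $T'_ac_b=T'_bc_a$. Apply Lemma~\ref{lem:divisors} over $A'$ to each coefficient. It gives $h$ such that the forms $z_a=c_a-T'_ah$ are killed by all $T'_b$, and so are central. Since the coefficients of $c_a$ are self-adjoint, we may replace those of $h$ by their real parts. The formula for $\tau(z_a)$ follows from \eqref{eq:R}.

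As $z_a^2=0$, applying $\nabla_h$ twice to $v_{\epsilon_a}$ gives $T'_a\Theta_h=-\nabla_hz_a$. The right side is central, because derivations preserve the centre. By Lemma~\ref{lem:centre}, $\Theta_h$ is central, and then $\nabla_hz_a=0$.

Finally, for representatives $h_j$ the map $l\mapsto\nabla_{h_j}(v_l)v_l^*$ is a cocycle. In each Sobolev norm of $A'$, it differs from $\sum_al_az_{a,j}$ by at most $(\sum|l_a|)^2$ times the largest norm of the $T'_bz_{a,j}$. Summing over the Fourier series of $y$ gives the last formula.
\end{proof}

We need two lemmas about $\cG(A)$. Both hold for any scale.

\begin{lemma}\label{lem:flat}
Let $h$ be a one-form with self-adjoint coefficients $h_i\in\cG(A)$ and $dh+h^2=0$. Then there is a unitary $w\in\cG(A)$ with $d(w^*xw)=w^*(dx+[h,x])w$ for all $x\in\cG(A)$.
\end{lemma}

\begin{proof}
Choose self-adjoint representatives. We argue at each index $j$, which we omit from the notation. For $\lambda\in\R^n$, the operator $\sum_i(\delta_i+h_i-\lambda_i)^2$ on $L^2(A)$ is self-adjoint with compact resolvent. Its lowest eigenvalue is continuous in $\lambda$. It is also $\Z^n$-periodic, as one sees by right multiplication with the $u_m$. So it attains its minimum $\mu$ at some $\lambda\in[0,1]^n$.

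For this $\lambda$ put $P_i=\delta_i+h_i-\lambda_i$ and $\mathcal L=\sum P_i^2$. Choose $w$ with $\mathcal Lw=\mu w$ and $\|w\|_2=1$. The numbers $\mu\le\langle\mathcal L1,1\rangle$ are moderate, and hence so are the norms $\|\delta_iw\|_2$. The equation $\mathcal Lw=\mu w$ expresses $\Delta w$ through $w$ and its first derivatives, with moderate coefficients. By induction on the Sobolev order, $w$ is a moderate sequence in $A$.

By the choice of $\lambda$, we have $\mathcal L-2tP_i+t^2\ge\mu$ for all real $t$. Therefore
\[
\langle P_iy,y\rangle^2\le\|y\|_2^2\,\langle(\mathcal L-\mu)y,y\rangle,\qquad y\in A .
\]
Take $y_\pm=w\pm P_iw$. Then $(\mathcal L-\mu)y_\pm=\pm[\mathcal L,P_i]w$. This is negligible, because the $[P_k,P_i]$ are multiplications by the coefficients of $dh+h^2$. So both numbers $\langle P_iy_\pm,y_\pm\rangle$ are negligible, and so is their difference $4\|P_iw\|_2^2$.

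Thus $\delta_iw=(\lambda_i-h_i)w$ and $\delta_i(w^*)=w^*(h_i-\lambda_i)$ in $\cG(A)$. This gives the stated formula. Taking $x=1$ gives $w^*w=\tau(w^*w)=1$. Then $1-ww^*$ is a projection of trace zero, so it vanishes.
\end{proof}

Let $\mathcal Z_0$ be the space of central self-adjoint elements of $\cG(A)$ of trace zero. For $\varphi\in\mathcal Z_0$, define $e^{i\varphi}$ termwise, using a self-adjoint representative. Duhamel's formula shows that this is a well-defined central unitary of $\cG(A)$, that $de^{i\varphi}=i(d\varphi)e^{i\varphi}$, and that $\varphi\mapsto e^{i\varphi}$ is a homomorphism.

\begin{lemma}\label{lem:normal}
Let $y\in\cG(A)$ be a unitary such that $(dy)y^*$ is central. Then
\[
y=e^{i\varphi}(\lambda_ju_{m_j})_j,\qquad\varphi\in\mathcal Z_0,\quad\lambda_j\in\T,\quad m_j\in\Z^n .
\]
Both factors are uniquely determined in $\cG(A)$, and $(m_j)=\tau((dy)y^*)$.
\end{lemma}

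\begin{proof}
The form $z=(dy)y^*$ has self-adjoint coefficients, and $dz=z^2=0$. By \eqref{eq:hodge} we have $z=\tau(z)+i\,d\varphi$, where $\varphi=-iGz\in\mathcal Z_0$. So $x=e^{-i\varphi}y$ satisfies $dx=\tau(z)x$. In other words, $\sum_m|m-\tau(z_j)|^2|\hat x_j(m)|^2$ is negligible. At most one lattice point $m_j$ lies at distance less than $1/2$ from $\tau(z_j)$. As $x$ is unitary, such a point exists for large $j$, and $x=(\lambda_ju_{m_j})$.

Conversely, any factorisation as in the statement gives $z=(m_j)+i\,d\varphi$. This determines $\varphi$ and $(m_j)$.
\end{proof}

\begin{theorem}\label{thm:iso}
The algebras $\cS(\Gamma',\omega')$ and $\cS(\Gamma,\omega)$ are $*$-isomorphic if and only if $[\omega']=\mu^*[\omega]$ for some isomorphism $\mu:\Gamma'\to\Gamma$.
\end{theorem}

\begin{proof}
Given $\mu$, there is a function $\lambda:\Gamma'\to\T$ such that $u'_\gamma\mapsto\lambda(\gamma)u_{\mu(\gamma)}$ is multiplicative. We have $\mu(L')=L$, since the lattice consists of the elements with finitely many conjugates. So this map is a $*$-isomorphism of the smooth algebras.

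Conversely, let $\phi:B'\to B$ be a $*$-isomorphism. By Corollary~\ref{cor:inner} we may assume that $\phi(B'_{f'})=B_{\kappa(f')}$. We use $E_1=A$ with the frame $\{1\}$, so that $q=1$ and $\pi=\phi|_{A'}$.

\textbf{Step 1.} Take the scale and the form $h$ from Proposition~\ref{prop:central}. The form $\Theta_h=dh+h^2$ is central and closed, and it has trace zero. So $\Theta_h=dG\Theta_h$, and $G\Theta_h$ is central with self-adjoint coefficients. Replacing $h$ by $h-G\Theta_h$ leaves the $z_a$ unchanged and makes $\Theta_h=0$.

Let $w$ be given by Lemma~\ref{lem:flat}, and put $\psi=w^*\phi(\cdot)w:B'\to\cG(B)$. Then $d(\psi(u'_{\epsilon_a}))\psi(u'_{\epsilon_a})^*=z_a$. By Lemma~\ref{lem:normal}, the vectors $R\epsilon_a=\tau(z_a)$ are integral, and $\psi(u'_l)$ is a central unitary times $u_{Rl}$, for every $l\in L'$. By Proposition~\ref{prop:inverse}, the map attached in the same way to $\phi^{-1}$ is $R^{-1}$. So $R^{-1}$ is integral too, and $RL'=L$.

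\textbf{Step 2.} Let $\gamma\in\Gamma'$ map to $f'\in F'$, and put $f=\kappa(f')$. Then $\psi(u'_\gamma)=yw_f$ for a unitary $y\in\cG(A)$. Conjugation by $yw_f$ maps $\psi(u'_l)$ into $\T\psi(u'_{f'l})$, and $Rf'=fR$ by Lemma~\ref{lem:equiv}. So, by Step 1, $y$ commutes with each $u_m$ up to a central unitary.

Write $u_{\epsilon_a}yu_{\epsilon_a}^*=\zeta_ay$. Then $T_a((dy)y^*)=(d\zeta_a)\zeta_a^*$ is central. By Lemma~\ref{lem:centre}, $(dy)y^*$ is central. Lemma~\ref{lem:normal} now gives a unique factorisation
\[
\psi(u'_\gamma)=e^{i\varphi_\gamma}\big(\lambda_j(\gamma)u_{\mu_j(\gamma)}\big)_j,\qquad\varphi_\gamma\in\mathcal Z_0,
\]
where $\lambda_j(\gamma)\in\T$ and $\mu_j(\gamma)\in\Gamma$ maps to $f$.

\textbf{Step 3.} The space $\mathcal Z_0$ is invariant under the $\beta_f$. By uniqueness, the second factors therefore multiply like the $u'_\gamma$. That is, for all $\gamma_1,\gamma_2$ we have $\mu_j(\gamma_1\gamma_2)=\mu_j(\gamma_1)\mu_j(\gamma_2)$ for large $j$, and
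\begin{equation}\label{eq:limit}
\omega'(\gamma_1,\gamma_2)=\lim_j\frac{\lambda_j(\gamma_1)\lambda_j(\gamma_2)}{\lambda_j(\gamma_1\gamma_2)}\,\omega(\mu_j(\gamma_1),\mu_j(\gamma_2)).
\end{equation}
The group $\Gamma'$ is finitely presented. So we may alter each sequence $(\mu_j(\gamma))_j$ in finitely many terms and assume that $\mu_j$ is a homomorphism for large $j$. It induces $R$ on the lattices and $\kappa$ on the point groups, so it is an isomorphism.

Up to conjugation by $L$, such isomorphisms are parametrised by the finite group $H^1(F,L)$. Inner automorphisms act trivially on $H^2(\Gamma,\T)$. Hence, along a subsequence, all $\mu_j^*\omega$ lie in a single class $\mu^*[\omega]$. A cohomology class is closed under pointwise limits, because $\T^{\Gamma'}$ is compact. So \eqref{eq:limit} gives $[\omega']=\mu^*[\omega]$.
\end{proof}

For the flip we obtain the smooth counterpart of \cite[Theorem 5.2]{Cha22}. It also shows that smoothness cannot be dropped from Theorem~\ref{thm:iso}.

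\begin{corollary}\label{cor:AF}
For non-degenerate $\theta,\theta'\in\cT_n$, the flip crossed products $A^\infty_\theta\rtimes\Z_2$ and $A^\infty_{\theta'}\rtimes\Z_2$ are $*$-isomorphic if and only if $\theta'-R^t\theta R$ is integral for some $R\in\GL(n,\Z)$. There are infinitely many pairwise non-$*$-isomorphic such algebras with isomorphic C$^*$-completions.
\end{corollary}

\begin{proof}
Necessity follows by restricting $\mu$ to the lattices. For sufficiency, the unitaries $u_{R\epsilon_a}$ satisfy the commutation relations of $\theta'$ and are inverted by the flip.

For $k\ge1$ let $\theta^{(k)}\in\cT_4$ have entries $\theta_{12}=\sqrt2$ and $\theta_{34}=k\sqrt2$, and zeros elsewhere above the diagonal. If $\theta^{(k')}-R^t\theta^{(k)}R$ is integral, then it is zero, and comparing pfaffians gives $k=k'$.

On the other hand, by \cite{Ell84} the trace maps $\K_0(A_{\theta^{(k)}})\cong\Z^8$ onto $\Z+\sqrt2\Z$ for every $k$. This map has a splitting which sends $1$ to $[1]$. The order on $\K_0$ is determined by the trace \cite{Rie88}, and $\K_1\cong\Z^8$. So the simple tori $A_{\theta^{(k)}}$ have the same Elliott invariant, and they are isomorphic by \cite{Phi06}. Isomorphic simple tori have isomorphic flip crossed products by \cite[Theorem 5.2]{Cha22}.
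\end{proof}

\section{Morita equivalence classes of $A^\infty_\theta\rtimes F$}\label{sec:morita}

The group $\SO(n,n|\Z)$ consists of the integral matrices of determinant $1$ which preserve the quadratic form $\langle x,y\rangle$ on $\R^n\oplus\R^n$. The relation $\theta'=g\theta$ of \cite{RS99} means that $g$ maps $\{(\theta y,y):y\in\R^n\}$ onto $\{(\theta'y,y):y\in\R^n\}$.

For a projection $p$ over $A=A^\infty_\theta$, the Chern character is
\[
\ch(p)=\tau\big(p\exp(\nu\,p(dp)^2)\big),\qquad\nu=\pm2\pi i .
\]
Put $\iota_\theta=\sum_{a<b}\theta_{ab}\iota_b\iota_a$. By Elliott's theorem (\cite{Ell84}, see also \cite{Rie88}), for one choice of the sign of $\nu$, independent of $\theta$, the map
\begin{equation}\label{eq:elliott}
e^{-\iota_\theta}\circ\ch:\K_0(A^\infty_\theta)\longrightarrow\Lambda^{\mathrm{even}}\Z^n
\end{equation}
is an isomorphism. We fix that sign.

\begin{proposition}\label{prop:chern}
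Let $\pi:A'\to q\M_k(A)q$ be a $*$-isomorphism, and let $R$ be given by \eqref{eq:R}. There is $\Phi\in\Lambda^2\R^n$ such that
\[
\ch(\pi(p))=\tau(q)\,e^\Phi\wedge(\Lambda R)(\ch'(p))
\]
for every projection $p$ over $A'$.
\end{proposition}

\begin{proof}
Take $h$ and $z_a$ from Proposition~\ref{prop:central}. Substituting $z_a$ for $\epsilon_a$ defines an algebra homomorphism $Z$ from forms over $A'$ to forms over $\cG(D)$. By that proposition, $\nabla_hZ=Zd'$.

By Chern--Weil theory we may compute $\ch(\pi(p))$ with the compression of any $\nabla_{h_j}$ to $p$. In $\cG(D)$ the curvature of this connection is
\[
p(\nabla_hp)^2+p\Theta_hp=Z(p(d'p)^2)+\Theta_hp.
\]
Hence
\[
\ch(\pi(p))=I(\Omega),\qquad\text{where}\quad I=\tau\big(e^{\nu\Theta_h}Z(\cdot)\big),\quad\Omega=\Tr\big(p\exp(\nu\,p(d'p)^2)\big).
\]
The functional $I$ vanishes on $d'$-exact forms. Since $\Theta_h$ and the $z_a$ are central, it also vanishes on forms with coefficients in $J=\sum_aT'_a(A')$.

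The space $J$ contains all commutators. Indeed, the identity $[xy,b]=[x,yb]+[y,bx]$ writes $[u'_l,b]$ as $\sum_aT'_a(b_{a,l})$, where $b_{a,l}$ grows polynomially in $l$, and one can sum over a Fourier series. Also, $J$ is invariant under bounded Fourier multipliers. The coefficients of $d'\Omega$ are sums of commutators, so those of $G'd'\Omega$ lie in $J$. Now \eqref{eq:hodge} gives $I(\Omega)=I(\tau'(\Omega))=I(\ch'(p))$.

As $q$ is full, $\zeta\mapsto\zeta q$ identifies the central forms over $\cG(A)$ with those over $\cG(D)$, and it carries $d$ to $\nabla_h$. So, by \eqref{eq:hodge}, each of the closed central forms $z_a$ and $\nu\Theta_h$ is the sum of a constant form and the $\nabla_h$-derivative of a central form. Taking traces shows that the constants are $R\epsilon_a$ and $\Phi:=\nu\tau(\Theta)/\tau(q)$. The exact terms do not contribute to $I(\ch'(p))$, which proves the formula. The form $\Phi$ is real because $\ch(q)$ is.
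\end{proof}

\begin{theorem}\label{thm:morita}
Let $n\ge3$, and let $F,F'$ preserve non-degenerate $\theta,\theta'\in\cT_n$. Consider the following conditions.
\begin{enumerate}
\item $A^\infty_\theta\rtimes F$ and $A^\infty_{\theta'}\rtimes F'$ are Morita equivalent.
\item There is $g\in\SO(n,n|\Z)$ with $\theta'=g\theta$ and $\rho(F'^t)=g\rho(F^t)g^{-1}$.
\end{enumerate}
Then \textup{(1)} implies \textup{(2)}. If $F$ is cyclic and fixes no non-zero vector, the conditions are equivalent.
\end{theorem}

\begin{proof}
Assume (1). Let $\kappa$, $\pi$ and $R$ be as in Section~\ref{sec:proj}, and let $\Phi$ be as in Proposition~\ref{prop:chern}. Consider the operator
\begin{equation}\label{eq:Psi}
\Psi=\tau(q)\,e^{-\iota_\theta}\circ(e^\Phi\wedge)\circ\Lambda R\circ e^{\iota_{\theta'}}
\end{equation}
on $\Lambda\R^n$. Since $\pi$ induces an isomorphism on $\K_0$, Proposition~\ref{prop:chern} and \eqref{eq:elliott} show that $\Psi$ restricts to an automorphism of $\Lambda^{\mathrm{even}}\Z^n$.

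For $(x,y)\in\R^n\oplus\R^n$ let $\mathrm{cl}(x,y)=\iota_x+y\wedge$. Conjugation by $e^{\iota_\theta}$, by $e^\Phi\wedge$ and by $\Lambda R$ transforms these operators according to the maps
\[
(x,y)\mapsto(x-\theta y,y),\qquad(x,y)\mapsto(x,y-\iota_x\Phi),\qquad\rho((R^t)^{-1}),
\]
respectively. So $\Psi\,\mathrm{cl}(\cdot)\,\Psi^{-1}=\mathrm{cl}(g_1\,\cdot)$ for some $g_1\in\SO(n,n|\R)$, and $g_1(\theta'y,y)=(\theta Ry,Ry)$. By Lemma~\ref{lem:integral}, $g_1$ is integral.

By Lemma~\ref{lem:equiv}, the form $\ch(q)=\tau(q)e^\Phi$ is $F$-invariant, and $Rf'=\kappa(f')R$. Hence $\Psi\circ\Lambda f'=\Lambda\kappa(f')\circ\Psi$. So $g_1$ conjugates $\rho(F'^t)$ onto $\rho(F^t)$, and (2) holds with $g=g_1^{-1}$.

Now assume (2), and let $F$ be generated by a matrix $f$ without eigenvalue $1$. Write $g\rho(f^t)g^{-1}=\rho(f'^t)$, so that $f'$ generates $F'$. Under these hypotheses, \cite[Theorem 1.1]{CK26} equips Li's Heisenberg $A_{g\theta}$--$A_\theta$ bimodule \cite{Li04} with an action of the cyclic group which is compatible with the actions of $f'$ and $f$. The generator is a Weil operator, so it preserves the Schwartz space \cite[Section 2]{CK26}. For the flip it is just the parity operator. The Schwartz space is thus an equivariant $A^\infty_{\theta'}$--$A^\infty_\theta$ equivalence bimodule. Tensoring it over $A^\infty_\theta$ with $A^\infty_\theta\rtimes F$ gives (1).
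\end{proof}

For the flip, the group $\rho(F^t)=\{\pm1\}$ is central, so (2) reduces to $\theta'=g\theta$. This completes the proof of Theorem~\ref{intro:3}.

\appendix

\section{Small divisors}

\begin{lemma}\label{lem:divisors}
Let $A=A^\infty_\theta$ with $\theta$ non-degenerate. There is a scale with the following property. If $c_1,\dots,c_n\in A$ satisfy $T_ac_b=T_bc_a$, then there is $h\in\cG(A)$ with $T_b(c_a-T_ah)=0$ for all $a,b$.
\end{lemma}

\begin{proof}
In this proof we use the maximum norm on $\R^n$. Let $r(m)$ be the distance from $\theta m$ to $\Z^n$. The operator $T_a$ is the Fourier multiplier $t_a(m)=e^{2\pi i(\theta m)_a}-1$, and $\max_a|t_a(m)|$ is comparable to $r(m)$.

Fix $N\ge2$, and consider only lattice points with $0<|m|\le N$. Choose $m_1,\dots,m_n$ successively, so that $m_k$ minimises $r$ outside the linear span of $m_1,\dots,m_{k-1}$. Given $m$, let $k$ be least such that $m$ lies in the span of $m_1,\dots,m_k$. Then $r(m)\ge r(m_k)$.

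By Cramer's rule, $a_0m=\sum_{i\le k}a_im_i$ with integers $a_0\ne0,a_1,\dots,a_k$ of modulus at most $M=n!N^n$. If $r(m)<1/(2M)$, then
\[
r(m)\le|a_0|\,r(m)=r(a_0m)\le nM\,r(m_k).
\]
So the numbers $-\log r(m)/\log N$ are covered by $n+1$ intervals in $[0,\infty)$ whose lengths are bounded independently of $N$. Choose $N_j\to\infty$ such that each of these intervals either stays bounded or tends to infinity. Then there is $C$ such that
\begin{equation}\label{eq:gap}
\max\{r(m):|m|\le N_j,\ r(m)<N_j^{-C}\}\quad\text{is negligible.}
\end{equation}

Define
\[
\hat h_j(m)=\frac{\sum_b\overline{t_b(m)}\,\hat c_b(m)}{\sum_b|t_b(m)|^2}\quad\text{if }r(m)\ge N_j^{-C},
\]
and $\hat h_j(m)=0$ otherwise. The sequence $(h_j)$ is moderate, and $c_a-T_ah_j$ is the part of the Fourier series of $c_a$ on which $r(m)<N_j^{-C}$. Apply $T_b$ to this part. The terms with $|m|\le N_j$ are negligible by \eqref{eq:gap}, and the remaining terms are negligible because $c_a$ is smooth.
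\end{proof}

\section{Integrality of spinor transformations}

The following fact underlies the argument of \cite[Section 5]{Sch98}. We include a proof.

\begin{lemma}\label{lem:integral}
Let $n\ge3$. Let $\Psi\in\GL(\Lambda\R^n)$ and $g\in\mathrm O(n,n|\R)$ satisfy $\Psi\,\mathrm{cl}(\cdot)\,\Psi^{-1}=\mathrm{cl}(g\,\cdot)$. If $\Psi$ restricts to an automorphism of $\Lambda^{\mathrm{even}}\Z^n$, then $g$ is integral.
\end{lemma}

\begin{proof}
The annihilator of the primitive integral vector $\Psi(1)$ is $g(\R^n\oplus0)$. So this maximal isotropic subspace is rational. Since the lattice $\Z^n\oplus\Z^n$ is even and unimodular, a basis of the integral points of the subspace extends to a hyperbolic basis. Hence there is $g_0\in\mathrm O(n,n|\Z)$ with $g_0(\R^n\oplus0)=g(\R^n\oplus0)$.

The integral Clifford algebra is $\End(\Lambda\Z^n)$, and its automorphisms are inner. So $g_0$ is implemented by some $\Psi_0\in\GL(\Lambda\Z^n)$. The primitive vectors $\Psi_0(1)$ and $\Psi(1)$ have the same annihilator, so after a change of sign they are equal. In particular $\Psi_0$ preserves parity. Replacing $\Psi$ by $\Psi_0^{-1}\Psi$, we may assume that $\Psi(1)=1$ and that $g$ preserves $\R^n\oplus0$.

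By irreducibility of the Clifford module, $\Psi=\Lambda S\circ e^{\iota_\eta}$ for some $S\in\GL(n,\R)$ and $\eta\in\cT_n$. We have $\Psi(\epsilon_a\wedge\epsilon_b)=\eta_{ab}+S\epsilon_a\wedge S\epsilon_b$, and there is a similar formula for $\Psi^{-1}$. So $\eta$ is integral and $\Lambda^2S\in\GL(\Lambda^2\Z^n)$.

Thus $S$ maps rational planes to rational planes. As $n\ge3$, it also maps rational lines to rational lines, so it is a real multiple of an integral matrix. By the Smith normal form we may take $S=\operatorname{diag}(s_1,\dots,s_n)$. Then $|s_as_b|=1$ for all $a\ne b$, which forces $s_a=\pm1$. Hence $S\in\GL(n,\Z)$, and $g$ is integral.
\end{proof}

\end{document}
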